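\documentclass[12pt]{iopart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\attr}{\mathcal{A}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\Lap}{\mathbf{L}}
\newcommand{\mumax}{\mu_{\max}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\begin{document}

\title[Robust UDV in a ring of hyperbolic oscillators]{Sharp onset of
  unstable dimension variability and a robustly mixing non-hyperbolic
  attractor in a ring of hyperbolic chaotic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study a ring of $N\geq4$ diffusively coupled oscillators with
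  Smale-Williams chaos, in which Kuptsov found unstable dimension
  variability (UDV) numerically. We prove UDV for these equations when
  the excitation is strong. Let $\tau$ be the coupling per period and
  $\mumax$ the largest eigenvalue of the ring Laplacian. The
  attracting set is uniformly hyperbolic for $\tau<\ln2/\mumax$. Above
  this threshold it contains periodic orbits of different unstable
  dimensions. For $\tau<\ln2/3$ it is topologically mixing, and this
  property survives all $C^1$-small perturbations. The resulting range
  of robust UDV does not shrink as $N$ grows, and the unstable
  dimensions differ by an amount proportional to $N$. When $N$ is
  divisible by four, a transitive set with UDV exists at arbitrarily
  strong coupling. One of its Lyapunov exponents takes both signs and,
  in the limit of strong excitation, is exponentially small in $\tau$.
\end{abstract}

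\section*{Introduction}

A uniformly hyperbolic attractor keeps its qualitative properties when
the equations are perturbed~\cite{KH}. This makes hyperbolic chaos a
natural building block for extended systems. A physical source of it
is Kuznetsov's pair of alternately excited oscillators~\cite{Kuz05},
whose hyperbolicity was proved with computer assistance by
Wilczak~\cite{Wil}. When many such elements are coupled, one wants to
know for which couplings the hyperbolicity persists and what replaces
it.

One possible replacement is unstable dimension variability (UDV): a
single transitive set contains periodic orbits with different numbers
of unstable directions~\cite{AS,Kost}. A trajectory that visits these
orbits in turn has finite-time Lyapunov exponents (FTLEs) of changing
sign, and this obstructs the shadowing of numerical
solutions~\cite{SGY}. For coupled identical systems, Barreto and
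So~\cite{BS} distinguished two origins of UDV. The orbits responsible
can lie in the synchronization manifold or outside it.

Kuptsov and Kuznetsov~\cite{KK} simulated a diffusive medium built
from Kuznetsov's oscillators. Kuptsov~\cite{Kup} then considered the
ring that is the subject of this paper. For $N=16$ sites he observed
that, after synchronization is lost, the third Lyapunov exponent stays
near zero and its finite-time values change sign over a wide interval
of couplings. He attributed this to UDV of the second origin, and also
found evidence against partial hyperbolicity. These conclusions rest
on simulations. The orbits of different unstable dimensions were not
exhibited, and transitivity was not established.

The available rigorous results do not cover this situation. The theory
of coupled map lattices in~\cite{BuSi,KL} requires weak coupling, so
that the expansion is uniform. UDV is understood in piecewise linear
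models, such as two coupled tent maps~\cite{Gle} and the heterochaos
baker maps~\cite{STY}. Robustly transitive non-hyperbolic systems are
usually made by deforming a hyperbolic map in a small
region~\cite{Mane,BV,ABV}. The criterion of Lizana and
Pujals~\cite{LP}, recently applied to solenoids in~\cite{ABMR},
assumes dense preorbits and expansion outside a set that does not wind
around the torus. Other criteria use partial
hyperbolicity~\cite{AR,CHT}. In the ring, expansion fails along the
whole synchronization manifold, the number of contracted phase
directions grows with $N$, and, at least for even $N$, the phase
directions admit no dominated splitting.

In this paper we prove UDV for the differential equations
of~\cite{Kup}, for every $N\geq4$, under the assumption that the
excitation amplitude is large. We find the exact coupling at which
hyperbolicity is lost. Beyond it we find a range, of a size that does
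not shrink with $N$, in which the entire attractor is robustly mixing
and has UDV. For $N$ divisible by four, which includes $N=16$, we
construct a transitive set with UDV at all stronger couplings and
compute its near-zero exponent.

The proof has two parts. First we reduce the equations to angle
doubling followed by the Kuramoto flow on the ring. (A model
alternating these two operations, with global coupling, was introduced
by Pikovsky~\cite{Pik}.) Then we show that every open set of phases
grows until it covers the torus. The idea of combining volume
expansion with a search for one orbit in an expanding region comes
from~\cite{Mane,BV,LP}. The new step is to find that orbit by
$N$ successive cuts, each of which costs at most one topological
dimension and, with at most one exception, forces one more pair of
neighbours out of phase forever.

The paper is arranged as follows. \Sref{sec:local} recalls the local
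oscillators, and \sref{sec:model} derives the phase map of the
ring. \Sref{sec:main} states the main theorem and proves it in steps:
periodic orbits in \sref{sec:per}, growth of open sets and mixing in
sections~\ref{sec:grow} and~\ref{sec:mix}, tangent splittings in
\sref{sec:split}, and the near-zero exponent in
\sref{sec:zero}. \Sref{sec:sum} discusses the results and their
limits.

\section{Local oscillators and the transfer of phase}\label{sec:local}

Each site carries two complex amplitudes $a$ and $b$, governed by
\begin{equation}\label{eq:ode}
  \dot a=(g-|a|^2)a-\ii\epsilon b,\qquad
  \dot b=(-g-|b|^2)b-\ii\epsilon a^2,
\end{equation}
where $g(t)=A\cos\omega t$ and $\omega=2\pi/T$. The amplitude $a$ is
active while $g>0$, and $b$ is active while $g<0$. Near $t=T/4$ the
term $a^2$ seeds the growth of $b$, which acquires the phase
$2\arg a-\pi/2$. Near $t=3T/4$ the phase is handed back with another
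shift $-\pi/2$. Over a period, therefore, $\arg a$ is approximately
doubled. The cone conditions for~\eref{eq:ode} were checked
numerically in~\cite{KKS} at $A=3$, $T=5$, $\epsilon=0.05$. Our proofs
do not use that computation. They do use the symmetry
\begin{equation}\label{eq:conj}
  (a,b)\mapsto(\bar a,-\bar b).
\end{equation}

\section{The ring and its phase map}\label{sec:model}

\subsection{Equations and coordinates}

The model of~\cite{Kup} is
\begin{equation}\label{eq:chain}
  \eqalign{
    \dot a_j=(g-|a_j|^2)a_j-\ii\epsilon b_j+\kappa(a_j)/h^2,\\
    \dot b_j=(-g-|b_j|^2)b_j-\ii\epsilon a_j^2+\kappa(b_j)/h^2,}
\end{equation}
with $\kappa(z_j)=z_{j+1}-2z_j+z_{j-1}$ and $j$ taken modulo $N$. Put
\[
  \tau=T/h^2,\qquad \mu_k=4\sin^2(\pi k/N),\qquad
  \mumax=\max_k\mu_k .
\]
Let $K_s$ be the time-$s$ map of the Kuramoto flow
\begin{equation}\label{eq:kur}
  \dot x_j=\sin(x_{j+1}-x_j)+\sin(x_{j-1}-x_j),
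\end{equation}
and define the \emph{phase map}
\begin{equation}\label{eq:F}
  F(x)=K_\tau(2x).
\end{equation}
It is a diffeomorphism of $\RR^N$ and induces a self-covering of the
torus $\TT^N$. Adding a scalar to a phase vector will mean adding it
to every component.

At $t=0$ write $a_j=r_j\ee^{\ii\phi_j}$ and introduce the coordinates
\[
  x=K_{\tau/4}(\phi)-\pi,\qquad \xi_j=Ar_j^{-2}-1,\qquad
  \zeta_j=A^{-1/20}b_j,\qquad y=(\xi,\zeta).
\]
Let $\ball=\{|\xi_j|\leq1/4,\ |\zeta_j|\leq1/2\}\subset\RR^{3N}$ and
$V=\TT^N\times\ball$. Denote by $P$ the stroboscopic map
of~\eref{eq:chain} over one period. Rotations and reflections of the
ring commute with $P$. So does~\eref{eq:conj}, which acts as
$(x,\xi,\zeta)\mapsto(-x,\xi,-\bar\zeta)$.

\subsection{The limit of strong excitation}

\begin{proposition}\label{pr:lim}
  Fix $N$ and $T,\epsilon,h>0$. As $A\to\infty$, the map $P$ converges
  in $C^1(V)$ to $P_0(x,y)=(F(x),0)$.
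\end{proposition}

\begin{pf}
Each half of the period has the form
\begin{equation}\label{eq:half}
  \eqalign{
    \dot p_j=(g-p_jp_j^*)p_j-\ii\epsilon q_j^l+\kappa(p_j)/h^2,\\
    \dot q_j=(-g-q_jq_j^*)q_j-\ii\epsilon p_j^m+\kappa(q_j)/h^2,}
\end{equation}
with $0\leq t\leq T/2$. Here $(p,q,m,l)=(a,b,2,1)$ in the first half
and $(b,a,1,2)$ in the second. We treat $p^*,q^*$ as independent
complex variables. They obey~\eref{eq:half} with starred and unstarred
letters exchanged and $\ii$ replaced by $-\ii$. Write
$p_j=r_j\ee^{\ii\phi_j}$, $p_j^*=r_j\ee^{-\ii\phi_j}$ and
$\|q\|=\max_j\{|q_j|,|q_j^*|\}$, and define $\|p\|$ likewise. Take
complex initial data with
\[
  |\Im\phi_j|<c_0,\qquad |Ar_j^{-2}-1|<1/2,\qquad \|q\|<A^{1/20}.
\]
Choose $c_0$ so small that $K_s\phi$ and $K_s(mK_{\tau/4}\phi-\pi/2)$
exist for $0\leq s\leq\tau/4$ and have imaginary parts smaller than
$1$ in modulus. We shall show that the solution exists up to $T/2$,
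and that at this time $q_j=\varrho_j\ee^{\ii\psi_j}$,
$q_j^*=\varrho_j\ee^{-\ii\psi_j}$ with
\begin{equation}\label{eq:goal}
  \fl \psi=K_{\tau/4}(mK_{\tau/4}\phi(0)-\pi/2)+o(1),\qquad
  A\varrho_j^{-2}=1+o(1),\qquad \|p\|\leq C .
\end{equation}
All estimates are uniform in the initial data, and $c,C>0$ do not
depend on $A$. The half-period map is holomorphic, so Cauchy's
estimates turn~\eref{eq:goal} into $C^1$ convergence on the real
domain. Composing the two halves gives the limit
$\phi\mapsto K_{3\tau/4}(2K_{\tau/4}\phi)-\pi$, which is~\eref{eq:F}
in the coordinate $x$.

\emph{Preliminaries.} Put $t_*=T/4$, $\ell=(\ln A)^{1/4}$,
$t_1=t_*+\ell A^{-1/2}$, $G(t)=(A/\omega)\sin\omega t$ and
$E=\ee^{G(t_*)-G(t_1)}$. Then $E\to\infty$ and
$\ee^{C\ell^2}=A^{o(1)}$. Since $g$ has a simple zero at $t_*$,
\begin{equation}\label{eq:gauss}
  \eqalign{
    G(t)-G(s)\geq cA(t-s)^2-C\ell^2\qquad&(0\leq s\leq t\leq t_1),\\
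    G(s)-G(t)\geq cA(t-s)^2&(t_*\leq s\leq t\leq T/2).}
\end{equation}
The term $C\ell^2$ is not needed if $t\leq t_*$. Also $G(t)\geq cAt$
on $[0,t_1]$. In the variation of constants formulas below, the
contribution of lags $t-s\geq A^{-1/3}$ is therefore smaller than any
power of $A$, even with an extra factor $\exp[CA^{1/10}(t-s)]$. For
shorter lags this factor is $1+o(1)$.

\emph{First stage, $0\leq t\leq t_1$.} Let $\dot R=(g-R^2)R$ with
$R(0)=\sqrt A$. Then $R^2\leq A$ and
\begin{equation}\label{eq:R}
  R^{-2}(t)=A^{-1}\ee^{-2G(t)}+2\int_0^t\ee^{2G(s)-2G(t)}\,\dd s .
\end{equation}
Hence $R\geq cA^{1/4}$ on $[0,t_*]$ and $R\geq A^{1/4-o(1)}$ on
$[0,t_1]$. The difference $z=R^2-g$ satisfies
$\dot z\leq-2z^2+A\omega$ when $z\geq0$ and $t\leq t_*$. After $t_*$
we use $\dot R\leq gR$. This gives
\[
  R^2\leq\max(g,0)+C\sqrt A,\qquad R(t_1)\leq CA^{1/4}/E .
\]
Define $Q(t)=\epsilon\int_0^t\ee^{G(s)-G(t)}R(s)^m\,\dd s$. The upper
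bound on $R^2$, the identity $\dot G=g$ and~\eref{eq:gauss} give
$Q\leq A^{o(1)}$. Integration over $[t_*-A^{-1/2},t_*]$ alone gives
\begin{equation}\label{eq:Q}
  Q(t_1)\geq cA^{m/4-1/2}E .
\end{equation}

Consider a time interval starting at $0$ on which
$|R^2r_j^{-2}-1|\leq3/4$, $|\Im\phi_j|\leq2$ and
$\|q\|\leq2A^{1/20}$. There $\|q\|^l/|r_j|=o(1)$, and with
$w_j=r_j^{-2}$ we get
\begin{equation}\label{eq:polar}
  \eqalign{
    \dot w_j=-2(g+\gamma_j)w_j+2,\qquad |\gamma_j(t)|\leq C,\\
    \dot\phi_j=h^{-2}\sum_{k=j\pm1}(r_k/r_j)\sin(\phi_k-\phi_j)+o(1).}
\end{equation}
Solve the first equation and compare with~\eref{eq:R}. We find
$|R^2w_j-1|\leq1/2+o(1)$ at all times, and $R^2w_j=1+o(1)$ for
$t\geq A^{-1/3}$. By Gronwall's inequality,
$\phi(t)=K_{t/h^2}\phi(0)+o(1)$. The equation for $q$ can be read as a
linear one, with matrix $-g+O(A^{1/10})$ and source
$-\ii\epsilon p^m$. Thus $\|q(t)\|\leq\|q(0)\|+CQ(t)+o(1)$. All three
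assumed bounds have been improved, so they hold on $[0,t_1]$. At
$t_1$ only short lags matter, and the same linear equation gives
\begin{equation}\label{eq:seed}
  \fl q_j=-\ii Q(t_1)\ee^{\ii m\phi_j(t_1)}(1+o(1)),\qquad
  q_j^*=\ii Q(t_1)\ee^{-\ii m\phi_j(t_1)}(1+o(1)).
\end{equation}

\emph{Second stage, $t_1\leq t\leq T/2$.} By~\eref{eq:seed} we may
start with $\varrho_j=Q(t_1)(1+o(1))$ and
$\psi=m\phi(t_1)-\pi/2+o(1)$. Let $\dot S=(|g|-S^2)S$ with
$S(t_1)=Q(t_1)$. The function $|g|$ increases, and
$|g(t_1)|\geq c\ell\sqrt A>S(t_1)^2$. So $S$ increases and
$S^2\leq|g|$.

Assume on an interval starting at $t_1$ that
$|S^2\varrho_j^{-2}-1|\leq3/4$, $|\Im\psi_j|\leq2$ and
$\|p\|^2\leq|g|/4$. Then the growth rate of $\|p\|$ is at most
$-|g|\|p\|/2+CS^l$, whence
\begin{equation}\label{eq:pdecay}
  \|p(t)\|\leq CA^{1/4}E^{-1}\ee^{-\sqrt A(t-t_1)}
  +C\max_{t_1\leq s\leq t}S(s)^l/|g(s)| .
\end{equation}
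The last term is bounded, so $\|p\|^2=o(\sqrt A)$. Using $ml=2$, the
monotonicity of $S$ and~\eref{eq:Q}, we obtain
\[
  \int\|p\|^mS^{-1}\,\dd t\leq CE^{-m-1}+C|g(t_1)|^{-1/2}=o(1).
\]
Consequently $\varrho_j^{-2}$ and $\psi_j$ obey~\eref{eq:polar} with
$|g|$ in place of $g$, up to errors whose absolute values have
integral $o(1)$. The function $S^{-2}\geq A^{-1}$ solves the first of
those equations with $\gamma_j=0$. By~\eref{eq:gauss},
$S^2\varrho_j^{-2}=1+o(1)$ uniformly, and so $\psi$ follows the
Kuramoto flow up to $o(1)$. The assumed bounds are again improved, and
they hold up to $T/2$. Finally $|g|=A(1+o(1))$ on
$[T/2-A^{-1/3},T/2]$, which gives $S^{-2}(T/2)=A^{-1}(1+o(1))$.
Together with~\eref{eq:pdecay} this proves~\eref{eq:goal}.
\end{pf}

For large $A$ the map $P$ thus embeds $V$ into its interior. The
object of our study is the compact connected attracting set
\[
  \attr=\bigcap_{n\geq0}P^n(V).
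\]

\section{Transition between hyperbolic chaos and unstable dimension
  variability}\label{sec:main}

The \emph{unstable dimension} of a periodic orbit is the number of its
multipliers outside the unit circle. Let $\nu$ be the number of
$k\in\{0,\ldots,N-1\}$ with $\tau\mu_k<\ln2$.

\begin{theorem}\label{th:main}
  Fix $N\geq4$ and $T,\epsilon,h>0$ with $\tau\mu_k\neq\ln2$ for all
  $k$. For all sufficiently large $A$ the following statements hold.
  \begin{itemize}
  \item[(a)] If $\tau\mumax<\ln2$, then $\attr$ is uniformly
    hyperbolic with $N$ unstable directions.
  \item[(b)] If $\tau\mumax>\ln2$, then $\attr$ contains hyperbolic
    periodic orbits of unstable dimensions $\nu<N$ and $N$, and it is
    not uniformly hyperbolic.
  \item[(c)] If $3\tau<\ln2$, then $P$ is topologically mixing on
    $\attr$, and a residual set of points of $V$ have $\attr$ as their
    $\omega$-limit set.
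  \item[(d)] If $N$ is even, then $\attr$ has no dominated splitting
    whose fast subspace has dimension between $1$ and $N-1$.
  \item[(e)] If $N$ is divisible by four and $4\tau>\ln2$, then
    $\attr$ contains a compact mixing invariant set $\Sigma$ in which
    periodic orbits of even unstable dimension and those of odd
    unstable dimension are both dense. It supports an ergodic measure
    of positive entropy with a zero Lyapunov exponent.
  \end{itemize}
  Statements (a)--(c) also hold for every embedding of $V$ that is
  sufficiently $C^1$-close to $P$.
\end{theorem}

For $N\geq4$ we have $\mumax>3.6$. Parts (b) and (c) therefore give a
robustly mixing attractor with UDV in the range
\begin{equation}\label{eq:window}
  \ln2/\mumax<\tau<\ln2/3 .
\end{equation}
For fixed $\tau\in(\ln2/4,\ln2/3)$ and $N\to\infty$, the gap between
the two unstable dimensions satisfies
\[
  \frac{N-\nu}{N}\to\frac2\pi\arccos\sqrt{\frac{\ln2}{4\tau}} ,
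\]
and the right-hand side tends to $1/3$ at the upper end of the range.

\subsection{Periodic orbits and the threshold of
  hyperbolicity}\label{sec:per}

We call the linear form $\delta_j(x)=x_{j+1}-x_j$ the $j$th
\emph{bond}. The linearization of~\eref{eq:kur} is $\dot v=-\Lap(x)v$,
where $\Lap(x)$ is the symmetric matrix with
\begin{equation}\label{eq:lap}
  \langle v,\Lap(x)v\rangle=\sum_j\cos\delta_j(x)\,\delta_j(v)^2 .
\end{equation}
In particular $-\Lap(0)\leq\Lap(x)\leq\Lap(0)$, and $\Lap(0)$ has the
eigenvalues $\mu_k$. Hence $\|DF^{-1}\|\leq\ee^{\tau\mumax}/2$. If
this is less than one, every embedding $C^1$-close to $P_0$ maps the
cones $|v_y|\leq|v_x|$ strictly into themselves and expands them. Its
inverse does the same with the complementary cones. The cone
criterion~\cite{KH} proves (a).

A hyperbolic periodic orbit of $F$ is one of $P_0$, with $3N$ further
multipliers equal to zero. By the implicit function theorem it
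persists, with its unstable dimension, for all nearby maps. The
synchronous fixed point $x=0$ has the multipliers $2\ee^{-\tau\mu_k}$,
as in the master stability calculation~\cite{PC}. Its unstable
dimension is $\nu$. We now find a repelling orbit of $F$ for every
$\tau>0$.

Let $N$ be odd. The twisted states $x_j=2\pi qj/N$,
$q=1,\ldots,N-1$, are equilibria of~\eref{eq:kur} with
$\Lap=\cos(2\pi q/N)\Lap(0)$. The map $F$ permutes them by
$q\mapsto2q$. The cosines add up to $-1$, so their sum over some cycle
is negative. If this cycle has period $n$, all its multipliers are at
least $2^n$.

Let $N$ be even. The circle $x_j=(-1)^j\theta$ is invariant. On it
$\dot\theta=-2\sin2\theta$ and $\Lap=\cos2\theta\,\Lap(0)$. The flow
multiplies $u=\cot\theta$ by $\ee^{4\tau}$, so $F$ acts on $u$ as the
Boole map
\begin{equation}\label{eq:boole}
  \beta_\rho(u)=\frac{u-u^{-1}}{2\rho}
\end{equation}
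with $\rho=\ee^{-4\tau}$. The map of $\theta$ is in fact smoothly
conjugate to $\beta_\rho$. Indeed, it has the form $\hat f\circ\cot$,
where $\hat f$ is a diffeomorphism from the projective line onto the
circle and $\cot\circ\hat f=\beta_\rho$. Now $\beta_\rho$ has the
orbit of period two
\begin{equation}\label{eq:two}
  u=\pm(1+2\rho)^{-1/2}.
\end{equation}
Since $|u|$ increases along the flow and ends below $1$, we have
$\cos2\theta<0$ throughout. This \emph{alternating orbit} has the
multiplier $4$ on the uniform vector $(1,\ldots,1)$, and its other
$N-1$ multipliers exceed $4$.

A hyperbolic splitting over the connected set $\attr$ would have
constant dimensions. This completes the proof of (b).

\subsection{Growth of open sets of phases}\label{sec:grow}

In this section $3\tau<\ln2$ and we work in $\RR^N$. To cover
perturbations, we allow the map to change at every step.

\begin{proposition}\label{pr:grow}
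  There is $\eta>0$ with the following property. Let $F_1,F_2,\ldots$
  be homeomorphisms of $\RR^N$ such that $F_n-F$ and $F_n^{-1}-F^{-1}$
  are bounded by $\eta$ and have Lipschitz constants at most
  $\eta$. Put $\Phi_n=F_n\circ\cdots\circ F_1$. Then for every
  non-empty open set $U$ and every $R>0$, the set $\Phi_n(U)$ contains
  a ball of radius $R$ for all large $n$.
\end{proposition}

Take $\eta\leq0.0025$, and choose $C_0$ with $|F_n(x)-2x|\leq C_0$ for
all $x$ and $n$. Following the classical construction of a
semiconjugacy~\cite{Fr}, define
\[
  H(x)=\lim_{n\to\infty}2^{-n}\Phi_n(x).
\]
The convergence is uniform, so $H$ is continuous, and
$|\Phi_n(x)-2^nH(x)|\leq C_0$. For any $R\geq C_0$ the \emph{fibre}
over a point $p$ is
\begin{equation}\label{eq:fibre}
  H^{-1}(p)=\bigcap_{n\geq0}\Phi_n^{-1}\{z:|z-2^np|\leq R\}.
\end{equation}
This is a decreasing intersection of closed topological balls. Every
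fibre is thus compact and connected. If a fibre is a single point of
$U$, then the sets in~\eref{eq:fibre} eventually lie in $U$, and the
proposition follows. It remains to find such a fibre.

The first lemma shows that one coordinate of $p$ can keep a bond out
of phase, whatever the other bonds do. Let
\[
  \mathcal D=\{2\pi(k\pm1/3)2^{-n}:\ k\in\mathbb Z,\ n\geq0\}.
\]
This set is dense in $\RR$.

\begin{lemma}\label{lm:pin}
  If $\delta_j(p)\in\mathcal D$, then there is $n_0$ such that
  $\cos\delta_j\leq0$ on $\Phi_n(H^{-1}(p))$ for all $n\geq n_0$.
\end{lemma}

\begin{pf}
Along~\eref{eq:kur} we have
$\dot\delta_j=\sin\delta_{j+1}-2\sin\delta_j+\sin\delta_{j-1}$, so
\begin{equation}\label{eq:bond}
  -2-2\sin\delta_j\leq\dot\delta_j\leq2-2\sin\delta_j .
\end{equation}
For $x$ in the fibre put $d_n=\delta_j(\Phi_nx)$ and
$\theta_n=2^n\delta_j(p)$. Since
$|d_{n+1}-2d_n|\leq4\tau+2\eta<0.93$, summation of a geometric series
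gives
\begin{equation}\label{eq:093}
  |d_n-\theta_n|\leq0.93 .
\end{equation}
From some $n_0$ on, $\theta_n\equiv\pm2\pi/3$ modulo $2\pi$. The
inequalities~\eref{eq:bond} are unchanged by $\delta_j\mapsto-\delta_j$
and by shifts of $2\pi$. We may therefore suppose that
$\theta_n=2\pi/3$. Then $d_n<3\pi/2$ by~\eref{eq:093}, and it suffices
to exclude $d_n\leq\pi/2$.

Let $\Psi$ be the time-$\tau$ map of $\dot\delta=2-2\sin\delta$. It is
increasing, commutes with the shift by $2\pi$, and
$d_{n+1}\leq\Psi(2d_n)+0.005$. From $\tau<\ln2/3$ we get
\[
  \eqalign{
    \Psi(\pi)\leq\pi+\ee^{2\tau}-1<\pi+0.59,\\
    \Psi(1.2)\leq1.2+2\tau(1-\sin1.2)<1.24,\\
    \Psi(2.5)\leq2.5+2\tau<2.97 .}
\]
If $d_n\leq\pi/2$, these give in turn $d_{n+1}\leq\pi+0.6$,
$d_{n+2}\leq2\pi+1.25$ and $d_{n+3}\leq4\pi+3$. But
$\theta_{n+3}=4\pi+4\pi/3$, which contradicts~\eref{eq:093}.
\end{pf}

Bonds that are out of phase do not contribute to contraction. Put
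$\lambda=\ee^{3\tau}/2<1$.

\begin{lemma}\label{lm:vol}
  Let $1\leq d\leq N$. Suppose that $\cos\delta_j(x)\leq0$ for all $j$
  outside a set $I$ of at most $d+1$ indices. Then the product of the
  $d$ largest singular values of $DF^{-1}(x)$ is at most $\lambda^d$.
\end{lemma}

\begin{pf}
By~\eref{eq:bond}, a bond cannot cross $\pi/2$ upwards or $3\pi/2$
downwards in forward time. So the inequalities $\cos\delta_j\leq0$,
$j\notin I$, persist along the backward flow from $x$. There
$\Lap\leq\Lap_I$, where $\Lap_I$ is the matrix of the form
$\sum_{j\in I}\delta_j(v)^2$. A $d$-dimensional volume grows under the
backward flow at a rate equal to the trace of $\Lap$ on its
subspace. This rate is at most the sum of the $d$ largest eigenvalues
of $\Lap_I$. For $d\geq2$ the sum is bounded by the full trace, which
is at most $2(d+1)\leq3d$. For $d=1$ there are at most two bonds.
Their Gram matrix has diagonal entries $2$ and off-diagonal entries
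$0$ or $-1$, so the largest eigenvalue is at most $3$. The claim
follows from $F^{-1}=\frac12K_{-\tau}$.
\end{pf}

We write $\dim$ for topological dimension and use two classical
theorems~\cite[chapters VI and VII]{HW}. By Szpilrajn's theorem, a set
of zero $d$-dimensional Hausdorff measure has dimension at most
$d-1$. By the Cantor manifold theorem, a compact metric space of
finite dimension $n\geq1$ contains a compact connected subset of
dimension $n$ that no set of dimension at most $n-2$ disconnects.

\begin{lemma}\label{lm:dim}
  Let $\eta$ be small enough and $1\leq d\leq N$. If
  $\delta_j(p)\in\mathcal D$ for all but at most $d+1$ indices $j$,
  then $\dim H^{-1}(p)\leq d-1$.
\end{lemma}

\begin{pf}
We use the covering argument of Douady and Oesterl\'e~\cite{DO}. Fix
$m$ with $5^NN^{N/2}\lambda^m\leq1/2$, and put
$s_0=(\ee^{-4\tau}/2)^m$. Let $X_n=\Phi_n(H^{-1}(p))$. By
lemma~\ref{lm:pin}, the hypothesis of lemma~\ref{lm:vol} holds on
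$X_n$ for all $n$ beyond some $n_0$.

For such $n$, let $\Theta=F_{n+1}^{-1}\circ\cdots\circ F_{n+m}^{-1}$,
which maps $X_{n+m}$ onto $X_n$. For $z\in X_{n+m}$ let $M$ be the
product of the $m$ matrices $DF^{-1}$ along the backward trajectory of
$z$. Its singular values satisfy $s_1\geq\cdots\geq s_N\geq s_0$ and
$s_1\cdots s_d\leq\lambda^{dm}$. The derivative $DF^{-1}$ is bounded
and uniformly continuous. Hence there are $\eta$ and $r_0$, depending
only on $N$ and $\tau$, for which
\[
  |\Theta(z')-\Theta(z)-M(z'-z)|\leq s_0|z'-z|
  \qquad\mbox{if }|z'-z|\leq r_0 .
\]

A set of diameter at most $r\leq r_0$ containing $z$ is then mapped
into a box with sides $4s_1r,\ldots,4s_Nr$. The box can be covered by
at most $5^Ns_1\cdots s_d/s_d^d$ cubes of side $s_dr$. Their diameters
are $\sqrt Ns_dr\leq r/2$, and the $d$th powers of these diameters add
up to at most $r^d/2$.

Each $X_n$ lies in a ball of radius $C_0$, so it is covered by a fixed
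number of sets of diameter $r_0$. Start from $X_{n_0+km}$ and pull
back $k$ times. We obtain a cover of $X_{n_0}$ in which the $d$th
powers of the diameters add up to $O(2^{-k})$. Thus $X_{n_0}$ has zero
$d$-dimensional Hausdorff measure. It is homeomorphic to the fibre,
and Szpilrajn's theorem finishes the proof.
\end{pf}

\noindent\emph{Proof of proposition~\ref{pr:grow}.} Consider the $N+1$
functions $\delta_0\circ H,\ldots,\delta_{N-1}\circ H$ and
$\sum_jH_j$, which together determine $H$. For $k=0,\ldots,N$ we
construct a non-empty compact set $Y_k\subset U$ with
$\dim Y_k\geq N-k$, on which $k$ of these functions are constant with
values in $\mathcal D$. For $Y_0$ take a closed cube in $U$.

Given $Y_k$ with $k<N$, put $d=N-k$. Let $Y\subset Y_k$ be the subset
provided by the Cantor manifold theorem, so that $\dim Y\geq d$. At
least $k-1$ of the constant functions are bonds, which leaves at most
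$d+1$ other bonds. By lemma~\ref{lm:dim}, the set $Y$ does not lie in
a single fibre. So one of the remaining functions is not constant on
$Y$. Its range is an interval. Choose a value from $\mathcal D$ in the
interior of this interval, and let $Y_{k+1}\subset Y$ be the
corresponding level set. It is non-empty and disconnects $Y$. Therefore
$\dim Y_{k+1}\geq\dim Y-1\geq N-k-1$.

Now take $x\in Y_N$. At least $N-1$ bonds of $H(x)$ belong to
$\mathcal D$. Lemma~\ref{lm:dim} with $d=1$ shows that the fibre
through $x$ has dimension zero. Being connected, it equals
$\{x\}$.\hfill$\Box$

\subsection{Mixing and fluctuations of finite-time Lyapunov
  exponents}\label{sec:mix}

We prove (c) for any embedding $P$ at a small $C^1$ distance $\eta'$
from $P_0$. Lift $P$ to $\RR^N\times\ball$ and write $P=(P^x,P^y)$. By
a \emph{graph} we mean the graph of a function
$\gamma:\RR^N\to\ball$ with Lipschitz constant at most one.

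The map $x\mapsto P^x(x,\gamma(x))$ differs from $F$ by a function
whose size and Lipschitz constant are $O(\eta')$. So it is a
homeomorphism, and its inverse differs from $F^{-1}$ in the same
way. Since $DP^y=O(\eta')$, the image of a graph is a graph, and the
uniform distance between two graphs is at least halved. The successive
images of a graph thus define a sequence $F_n$ to which
proposition~\ref{pr:grow} applies.

\emph{Claim.} Let $W$ be the part of a graph $\Gamma$ lying over a
non-empty open set. For each $\varepsilon>0$ and all large $n$, the
projection of $P^n(W)$ to $V$ comes within $\varepsilon$ of every
point of $\attr$.

Choose $C_0$ with $|P^x(x,y)-2x|\leq C_0$, and $m$ with
$2^{-m}\mathop{\mathrm{diam}}\ball<\varepsilon$. For all large $n$,
the set $P^n(W)$ contains the part of $P^n(\Gamma)$ over a ball of
radius $2C_0+\pi\sqrt N$. Given $z\in\attr$, lift its $m$th preimage
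to a point $z'$ whose phase is within $\pi\sqrt N$ of the centre of
this ball. Let $w'\in P^n(\Gamma)$ be such that $P^mw'$ and $P^mz'$
have the same phase. A phase distance $\Delta$ becomes at least
$2\Delta-2C_0$ after one step. Hence the phases of $w'$ and $z'$
differ by at most $2C_0$, and $w'\in P^n(W)$. Comparing $P^n(\Gamma)$
with the constant graph through $z'$ gives
$|P^mw'-P^mz'|<\varepsilon$. The claim follows.

Every open subset of $V$ contains a piece of a constant graph. The
claim and Baire's theorem therefore give the statement on
$\omega$-limit sets.

For mixing we need graphs inside $\attr$. Given $z\in\attr$, take the
constant graph through a lift of its $n$th preimage and apply
$P^n$. Translate the result so that it passes through a fixed lift of
$z$. This graph projects into $P^n(V)$. By the Arzel\`a-Ascoli theorem
a subsequence converges locally uniformly to a graph through the lift
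of $z$, and the limit projects into $\attr$. So every non-empty
relatively open subset of $\attr$ contains the projection of a piece
$W$. By the claim, all its sufficiently late images meet any other
such subset. This proves (c).

The fluctuation of FTLEs is a direct consequence. Define the FTLEs
over $n$ steps as $n^{-1}$ times the logarithms of the singular values
of $DP^n$. Let $\tau$ satisfy~\eref{eq:window}, and let $n$ be large.
Near one of the orbits in (b), exactly $\nu$ of these numbers are
positive. Near the other, exactly $N$ are. Each trajectory from the
residual set visits both neighbourhoods infinitely often. Thus $N-\nu$
of its FTLEs change sign infinitely often, however long the averaging
interval is.

\subsection{Splittings of the tangent space}\label{sec:split}

An invariant splitting into a fast and a slow subspace is
\emph{dominated} if some iterate of $DP$ stretches every fast unit
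vector at least twice as much as every slow one. Such a splitting is
continuous and is determined by its dimensions~\cite[appendix
B]{BDV}. It is therefore preserved by the symmetries of $P$.

Let $N$ be even, and let $J_1$ be~\eref{eq:conj} composed with the
shift by one site. On phases it acts as $x_j\mapsto-x_{j+1}$. Its
fixed set $V_1\subset V$ is the product of the circle
$x_j=(-1)^j\theta$ and a convex set. Hence
$\attr\cap V_1=\bigcap_nP^n(V_1)$ is connected. It contains the
continuations of the synchronous fixed point and of the alternating
orbit, because these continuations are unique.

Let $Z$ be the eigenspace of $DJ_1$ with eigenvalue $-1$. It is
invariant under $DP$ along $V_1$, and its only phase direction is the
uniform vector. Suppose that there is a dominated splitting whose fast
subspace has dimension between $1$ and $N-1$. The fast subspace is
$DJ_1$-invariant at points of $\attr\cap V_1$. The dimension of its
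intersection with $Z$ is then the rank of a continuous family of
projections, and so it is constant on $\attr\cap V_1$.

At the synchronous point the largest multiplier is simple and close to
$2$, and its eigenvector lies in $Z$. So the intersection is
non-trivial there. On the alternating orbit the multipliers in $Z$ are
close to $4$ or to $0$, and $N-1$ other multipliers are larger. So the
intersection is trivial there. This contradiction proves (d).

\subsection{A Lyapunov exponent close to zero}\label{sec:zero}

Let $N$ be divisible by four and put $\rho=\ee^{-2\tau}$. Since
$\mu_{N/4}=2$, we have $\rho\neq1/2$. Let $\sigma$ be the reflection
$j\mapsto1-j$, and let $J$ be~\eref{eq:conj} composed with the shift
by two sites. Their common fixed set $V_2$ is the product of a
three-dimensional convex set and the circle
\[
  x=(\theta,\theta,-\theta,-\theta,\theta,\theta,\ldots).
\]
On this circle $\dot\theta=-\sin2\theta$. As in \sref{sec:per}, the
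induced circle map $f$ is smoothly conjugate to $\beta_\rho$.

The map $\beta_\rho$ has a uniformly expanding mixing set. If
$\rho<1/2$, put $u_+=(1-2\rho)^{-1/2}$. Each of the intervals
$\pm[1/u_+,u_+]$ is mapped onto $[-u_+,u_+]$ with slope at least
$(1-\rho)/\rho>1$. The points that stay in these intervals form a full
shift on two symbols. If $\rho>1/2$, put $\alpha=2\rho-1$. In the
metric $|\dd u|/(1+\alpha u^2)$ the derivative of $\beta_\rho$ is
\[
  1+\frac{(1+\alpha u^2)^2}{4\rho^2u^2+\alpha(u^2-1)^2}>1 ,
\]
so the whole circle is expanding. In both cases the cone criterion and
shadowing~\cite{KH} give, for large $A$, a locally maximal mixing
hyperbolic set $\Sigma\subset\attr$ of the restriction $P|V_2$. It is
a horseshoe or a solenoid, respectively. Its orbits are $o(1)$-close
to orbits of $f$ in the expanding set, and conversely.

Along $\Sigma$ the full tangent space splits invariantly into the
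vectors of spatial period four and their orthogonal complement. Since
$J^2$ is the shift by four sites, the isometry $DJ$ has no real
eigenvalue on the complement. The unstable subspace of a periodic
orbit is $DJ$-invariant. Hence the complement contributes an even
number to the unstable dimension.

On the vectors of period four, $\sigma$ and $J$ act as commuting
involutions. They have four joint eigenspaces, each invariant under
$DP$ and each containing exactly one phase direction. The weights
in~\eref{eq:lap} alternate between $1$ and $c=\cos2\theta$. The four
phase directions are eigenvectors of $\Lap$ for every $\theta$, as
listed in \tref{tab:modes}. The last column follows from
$f'=2\exp(-2\int_0^\tau c\,\dd t)$.

\begin{table}
  \caption{\label{tab:modes}Phase perturbations of spatial period four.}
  \begin{indented}
  \item[]
    \begin{tabular}{@{}lll}
      \br
      Direction & Eigenvalue of $\Lap$ & Stretching by $DF$\\
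      \mr
      $(1,1,1,1)$ & $0$ & $2$\\
      $(1,1,-1,-1)$ & $2c$ & $f'(\theta)$\\
      $(1,-1,-1,1)$ & $2$ & $2\rho$\\
      $(1,-1,1,-1)$ & $2+2c$ & $\rho f'(\theta)$\\
      \br
    \end{tabular}
  \end{indented}
\end{table}

In each eigenspace $DP$ is close to a diagonal matrix with one
non-zero entry. A narrow invariant cone therefore contains a H\"older
continuous invariant line field over $\Sigma$. Its stretching factor
is within $o(1)$ of the one in the table, and the other directions of
the eigenspace are strongly contracted. For the first three line
fields the sign of the Lyapunov exponent is the same on all orbits.

Let $\chi$ be the logarithm of the stretching along the fourth line
field. By the smooth conjugacy, its time averages agree up to $o(1)$
with those of $\ln(\rho\beta_\rho')$. For finite $u\neq0$,
\begin{equation}\label{eq:chi}
  \rho\beta_\rho'(u)=\frac{1+u^{-2}}{2}.
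\end{equation}
The orbit~\eref{eq:two} gives the average $\ln(1+\rho)>0$. If
$\rho<1/2$, the fixed point $u_+$ gives $\ln(1-\rho)<0$. If
$\rho>1/2$, the fixed point $\theta=0$ gives $\ln(2\rho^2)$, which is
negative exactly when $4\tau>\ln2$.

So $\chi$ has averages of both signs on periodic orbits in $\Sigma$.
By the specification property~\cite{KH}, the periodic orbits with
either sign are dense in $\Sigma$. Their unstable dimensions have
opposite parities.

For real $s$, the equilibrium state $m_s$ of the H\"older function
$s\chi$ on $\Sigma$ is unique and ergodic, with full support and
positive entropy~\cite{Bow}. By uniqueness, $\int\chi\,\dd m_s$ is
continuous in $s$. By the variational principle, it tends to the
largest and smallest averages of $\chi$ as $s\to\pm\infty$. It
therefore vanishes for some $s$. This proves (e) and completes the
proof of theorem~\ref{th:main}.

Formula~\eref{eq:chi} also bounds the size of this exponent. For
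$\rho<1/2$ we have $1-2\rho\leq u^{-2}\leq(1-2\rho)^{-1}$ on the
expanding set. Hence every invariant probability measure $m$ on
$\Sigma$ satisfies
\begin{equation}\label{eq:small}
  \ln(1-\rho)-o(1)\leq\int\chi\,\dd m\leq
  \ln\frac{1-\rho}{1-2\rho}+o(1),\qquad A\to\infty .
\end{equation}
The two limiting bounds are $\mp\ee^{-2\tau}+O(\ee^{-4\tau})$. The two
periodic orbits above attain them to this accuracy. For $N=4$ and
$\rho<1/2$ exactly two of the other exponents are positive, so the
sign-changing one is the third.

\section{Summary and discussion}\label{sec:sum}

We have described how hyperbolicity fails in the ring~\eref{eq:chain}
under strong excitation. At weak coupling the attractor is a mixing
hyperbolic set with $N$ unstable directions. Hyperbolicity ends at
$\tau\mumax=\ln2$. At least up to $\tau=\ln2/3$ the attractor remains
mixing, and it contains orbits whose unstable dimensions differ by up
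to about $N/3$. No symmetry is needed for this, so it survives small
detuning between the sites. The orbit of unstable dimension $N$ lies
off the synchronization manifold, in line with the explanation
proposed in~\cite{Kup}. For even $N$, part (d) of the theorem is a
rigorous counterpart of the absence of partial hyperbolicity reported
there.

For $N=16$ and $T=5$, the values used in~\cite{Kup}, the
range~\eref{eq:window} is approximately $4.65<h<5.37$. Near its
strong-coupling end the two unstable dimensions are $11$ and $16$. The
synchronous state of the phase map loses transverse stability at
$h=2\sin(\pi/16)\sqrt{T/\ln2}\approx1.048$, close to the reported
value $h\approx1.04$. Since $DF$ is constant on the synchronization
manifold, all synchronous orbits of $F$ lose this stability at once,
which agrees with the very narrow interval of on-off intermittency
seen in the simulations. On the interval $1.05\leq h\leq1.4$, where
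the near-zero exponent was observed, part (e) gives a transitive set
with UDV. The limiting bounds in~\eref{eq:small} are there smaller
than $0.007$ in modulus.

The results have three limits. First, the required size of $A$ is not
explicit and may depend on $N$ and $h$, so the value $A=3$ is not
covered. Second, mixing of the whole attracting set is proved only for
$3\tau<\ln2$. At stronger coupling we do not know whether $\Sigma$
belongs to the attractor reached from typical initial conditions, and
we do not identify~\eref{eq:small} with the third exponent measured
in~\cite{Kup}. Third, the typical trajectories in part (c) are typical
in the topological sense. Whether the attractor in the
range~\eref{eq:window} carries a unique physical measure remains open.

\end{document}
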